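\documentclass[sigconf,nonacm]{acmart}
\usepackage{enumerate}
\usepackage{thm-restate}

\theoremstyle{acmplain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\card}{\operatorname{card}}
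\newcommand{\LZ}{\textbf{LogZero}}

\begin{document}

\title{Termination of multipath linear loops with polyhedral guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given commuting rational matrices $A_1,\ldots,A_k$ and a polyhedron $\mP$, does some vector have its whole orbit in $\mP$?
Dong decided this for non-zero vectors, invertible matrices and closed cones, and asked about general polyhedra and about non-commuting matrices.
We prove that the problem for polyhedra is Turing equivalent to testing whether a homogeneous polynomial in logarithms of positive algebraic numbers vanishes.
We also decide it over $\R$, $\Q$ and $\Z$, unconditionally when the moduli of the non-zero eigenvalues generate a group of rank at most two, and in general under Schanuel's conjecture.
For closed cones we remove the invertibility assumption and obtain polynomial time.
The cone problem remains decidable for matrices generating a virtually nilpotent group, and becomes undecidable for metabelian groups.
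Our main tools are an averaging lemma for exponential polynomials and an unconditional decision method for real closed fields with a logarithm that is known only up to a bounded error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is about multipath linear loops
\begin{equation}\label{eq:loop}
\textit{while } \bx\in\mP \textit{ do } (\bx:=A_1\bx \textit{ or } \cdots \textit{ or } \bx:=A_k\bx),
\end{equation}
where $A_1,\ldots,A_k\in\Q^{d\times d}$ and the guard $\mP\subset\R^d$ is a conjunction of strict and non-strict affine inequalities.
As in~\cite{dong}, an initial value is \emph{non-terminating} if no sequence of updates takes it out of $\mP$, and the task is to decide whether such a value exists.
Affine updates are covered by adding a coordinate that the guard fixes to $1$.

For $k=1$, decidability is due to Tiwari~\cite{tiwari} over $\R$, to Braverman~\cite{braverman} over $\Q$, and to Hosseini, Ouaknine and Worrell~\cite{how} over $\Z$.
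Karimov, Ouaknine and Worrell~\cite{kow} recently settled linear constraint loops over $\R$. Those loops are also non-deterministic, but there one looks for a single infinite run.
Meyer and Giesl~\cite{mg} treat a random choice between two commuting diagonalizable updates.

The closest work, and the strongest result we know on our problem for arbitrary $k$, is that of Dong~\cite{dong}.
It decides the existence of a non-zero non-terminating real vector when the matrices commute and are invertible and $\mP$ is a closed polyhedral cone.
It gives no complexity bound, and it proposes two extensions: general polyhedra, and non-commuting updates.
We take up both.

Polyhedra bring an obstacle that is absent for cones and for $k=1$. For rationals $\alpha,\beta,\gamma,\delta>1$, consider the loop
\[
\textit{while } x+y\ge1 \textit{ do } (x,y):=(\alpha x,\,y/\gamma) \textit{ or } (x/\beta,\,\delta y).
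\]
It has a non-terminating value exactly when no product of the updates contracts both coordinates, that is, when
\[
\log\alpha\,\log\delta\ge\log\beta\,\log\gamma .
\]
To our knowledge no algorithm is known for this inequality, even for $\beta=\gamma$. The case of equality is the subject of the four exponentials conjecture~\cite{wald}.

Our main result (Theorem~\ref{thm:main}) shows that there is no other kind of obstacle.
For commuting updates, the problem over $\R$ is \emph{equivalent} to zero-testing homogeneous polynomials in logarithms of positive algebraic numbers.
Over each of $\R$, $\Q$ and $\Z$ it is decidable whenever the logarithms of the moduli of the eigenvalues satisfy no unexpected homogeneous relation.
That hypothesis is a theorem when they span a $\Q$-space of dimension at most two, and it follows from Schanuel's conjecture otherwise.
We do not prove unconditional decidability for all polyhedra; by the equivalence, this would require solving the zero-testing problem.

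For closed cones all our results are unconditional.
Theorem~\ref{thm:cone} strengthens the theorem of~\cite{dong} to a polynomial time algorithm that allows singular matrices, and extends decidability to virtually nilpotent groups.
Theorem~\ref{thm:undec} shows that the extension to arbitrary matrices is impossible, already for triangular matrices of dimension seven.

The set of non-terminating values is out of reach, since membership in it includes the Positivity Problem~\cite{ow}.
We replace it by a larger set $\mW$, in which the guard only has to hold up to constant factors.
Averaging along the orbit turns every point of $\mW$ into a non-terminating one.
Related questions on matrix products have been decided under Schanuel's conjecture~\cite{bigo,dow}, for instance through the theory of the real exponential field~\cite{mw}.
That route would give neither the equivalence nor a description of $\mW$ suitable for finding integer points.
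Instead we show, with no conjecture, that $\mW$ is effectively semialgebraic with the logarithms as parameters.

\section{Preliminaries}\label{sec:prelim}
\subsection{Convex geometry}
A \emph{polyhedron} is a set
\[
\mP=\{\bx\in\R^d\mid g_i(\bx)\rhd_i0,\ i=1,\ldots,n\},
\]
with rational affine functions $g_i$ and $\rhd_i\in\{\ge,>\}$.
It is a \emph{polyhedral cone} if all $g_i$ are linear and all $\rhd_i$ are $\ge$.
Cones are always convex, and a cone $\mC$ is \emph{salient} if $\mC\cap-\mC=\{0\}$.
We write $\aff$ for the affine hull.
A set is \emph{invariant} if each $A_j$ maps it into itself.
The set $\mN$ of non-terminating values of~\eqref{eq:loop} is convex and invariant.

We use Khinchine's flatness theorem (see~\cite{kl}) in the following form: \emph{if a convex set $S\subset\R^m$ has non-empty interior and no integer point, then some non-zero integer linear form is bounded on $S$.}
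The usual statement is for compact $S$ and gives a form of width at most a constant $\omega(m)$.
To deduce ours, exhaust the interior of $S$ by increasing convex bodies. Their sets of such forms are finite, non-empty and decreasing, so they have a common member.

\subsection{Exponential polynomials}
Fix a finite set $\Lambda\subset(\mathbb{C}\setminus\{0\})^k$ that contains $(1,\ldots,1)$ and is closed under conjugation.
Let $\mE$ be the finite-dimensional space of functions $F\colon\N^k\to\R$ of the form
\[
F(\nn)=\sum_{\lambda\in\Lambda}\lambda^{\nn}p_\lambda(\nn),\qquad \lambda^{\nn}:=\lambda_1^{n_1}\cdots\lambda_k^{n_k},
\]
with complex polynomials $p_\lambda$ of degree at most $d$. These polynomials are determined by $F$.
Put $\Lambda_+:=\Lambda\cap\R_{>0}^k$, and let $F^+$ be the part of the sum indexed by $\Lambda_+$. Its polynomials are real.
Put $\ell_\lambda:=(\log|\lambda_1|,\ldots,\log|\lambda_k|)$ and $\ell:=(\ell_\lambda)_{\lambda\in\Lambda}$.
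For $\bx\in\R^k$, define the \emph{terms} and the \emph{size} of $F$ by
\begin{align*}
t_\lambda(\bx)&:=e^{\langle\ell_\lambda,\bx\rangle}p_\lambda(\bx)\qquad(\lambda\in\Lambda_+),\\
|F|_{\bx}&:=\max_{\lambda\in\Lambda}\,e^{\langle\ell_\lambda,\bx\rangle}\,\|p_\lambda(\bx+\cdot)\|_2 ,
\end{align*}
where $\|\cdot\|_2$ is the Euclidean norm of the coefficient vector.

A polynomial $f=\sum f_{\mm}X^{\mm}\in\R[X_1,\ldots,X_k]$ acts on $\mE$ by $(fF)(\nn):=\sum f_{\mm}F(\nn+\mm)$.
We call $f$ \emph{averaging} if its coefficients are non-negative and sum to $1$.

For commuting invertible $A_1,\ldots,A_k$, we let $\Lambda$ consist of $(1,\ldots,1)$ and the tuples of joint eigenvalues.
The decomposition into joint generalized eigenspaces shows that
\[
F_{i,\bv}(\nn):=g_i(A_1^{n_1}\cdots A_k^{n_k}\bv)
\]
belongs to $\mE$. The coefficients of its polynomials $p_\lambda$ are affine functions of $\bv$ with computable algebraic coefficients.
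For averaging $f$ we have $fF_{i,\bv}=F_{i,f(A)\bv}$, where $f(A):=f(A_1,\ldots,A_k)$.

\subsection{Logarithms of algebraic numbers}
The zero-testing problem from the introduction is the following.
\begin{itemize}
\item \textbf{(LogZero):} Given a homogeneous $P\in\Z[Y_1,\ldots,Y_m]$ and real algebraic numbers $\alpha_1,\ldots,\alpha_m>0$, decide whether $P(\log\alpha_1,\ldots,\log\alpha_m)=0$.
\end{itemize}
Consider the $\Q$-span of the numbers $\log|a|$, where $a$ runs over the non-zero eigenvalues of $A_1,\ldots,A_k$. Its dimension $\rho$ is the \emph{rank} of the loop.
Multiplicative relations between algebraic numbers are computable~\cite{masser}.
Hence so are a basis $\log\gamma_1,\ldots,\log\gamma_\rho$ with algebraic $\gamma_i>1$, and the coordinates of each $\log|a|$ in it.
We call the loop \emph{independent} if the entries of
\[
\theta:=(\log\gamma_2/\log\gamma_1,\ \ldots,\ \log\gamma_\rho/\log\gamma_1)
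\]
are algebraically independent over $\Q$. The choice of basis does not matter.
Loops of rank at most two are independent: by the Gelfond--Schneider theorem, an irrational quotient of logarithms of algebraic numbers is transcendental.
Schanuel's conjecture implies that $\Q$-linearly independent logarithms of algebraic numbers are algebraically independent, and hence that every loop is independent~\cite{wald}.

\section{Overview of the decision procedure}\label{sec:overview}
We state three propositions and derive the main theorem from them.
In the first two, the matrices commute and are invertible.

Call $F\in\mE$ \emph{roughly non-negative} if there is $C\ge1$ such that the following hold for all $\bx\in\R_{\ge0}^k$.
\begin{itemize}
\item[(R1)] Some $\by\in\R^k$ with $\|\by-\bx\|_\infty\le C$ satisfies
\[
\min_{\lambda\in\Lambda_+}t_\lambda(\by)+C\max_{\lambda\in\Lambda_+}t_\lambda(\by)\ge0 .
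\]
\item[(R2)] $|F|_{\bx}\le C\,|F^+|_{\bx}$.
\end{itemize}
The inequality in (R1) says that each negative term is, in absolute value, at most $C$ times some positive term.
Both conditions persist when $C$ grows.
Let $\mW$ be the set of $\bv\in\R^d$ such that every $F_{i,\bv}$ is roughly non-negative, and is not the zero function if $\rhd_i$ is strict.
The first proposition shows that $\mW$ can stand in for $\mN$.

\begin{restatable}{prop}{propavg}\label{prop:avg}
We have $\mN\subset\mW\subset\aff(\mN)$. For every $\bv\in\mW$ there is an averaging polynomial $f$ with $f(A)\bv\in\mN$.
\end{restatable}

This is proved in Section~\ref{sec:avg}. The second proposition, proved in Section~\ref{sec:W}, removes the exponential function from the definition of $\mW$.

\begin{restatable}{prop}{propW}\label{prop:W}
One can compute a formula $\Psi(\bv,L)$ in the language of ordered rings such that $\mW=\{\bv\in\R^d\mid\Psi(\bv,s\ell)\}$ for every real $s>0$.
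\end{restatable}

The third, proved in Section~\ref{sec:hard}, shows that the remaining dependence on $\ell$ cannot be avoided.

\begin{restatable}{prop}{prophard}\label{prop:hard}
From an instance of \LZ{} one can compute commuting invertible rational matrices and a closed polyhedron such that $\mN\ne\emptyset$ if and only if the instance is positive.
\end{restatable}

We can now prove the main theorem.
The descent to rational subspaces in its proof is Braverman's idea~\cite{braverman}, and the use of lattice points in convex sets follows~\cite{how}.

\begin{thrm}\label{thm:main}
Let the input be commuting matrices $A_1,\ldots,A_k\in\Q^{d\times d}$, possibly singular, and a polyhedron $\mP$.
\begin{enumerate}[(i)]
\item Deciding whether $\mN\neq\emptyset$ is Turing equivalent to \LZ.
\item For independent loops it is decidable whether $\mN\ne\emptyset$, whether $\mN\cap\Q^d\ne\emptyset$ and, if the matrices are integral, whether $\mN\cap\Z^d\ne\emptyset$.
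\end{enumerate}
In particular, these three questions are decidable for loops of rank at most two, and for all loops if Schanuel's conjecture holds.
\end{thrm}
\begin{proof}
The matrix $(A_1\cdots A_k)^d$ maps $\mN$ into itself. It preserves rational points, and also integer points if the $A_j$ are integral.
Every $A_j$ is invertible on its image $V$.
Restricting the loop to $V$, in a basis of $V\cap\Z^d$, we may therefore assume that the matrices are invertible.
By Proposition~\ref{prop:avg}, $\aff(\mN)=\aff(\mW)$. In particular $\mN\ne\emptyset$ if and only if $\mW\ne\emptyset$.

(i) Using Tarski's quantifier elimination, compute a quantifier-free formula $\chi(L)$ equivalent to $\exists\bv\,\Psi(\bv,L)$.
It suffices to evaluate $\chi(s\ell)$ for large $s$.
For a polynomial $P$ in $\chi$, the eventual sign of $P(s\ell)$ is the sign at $\ell$ of the highest homogeneous component that does not vanish there, or $0$ if all vanish.
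An oracle for \LZ{} identifies this component, and numerical approximation gives its sign.
The converse reduction is Proposition~\ref{prop:hard}.

(ii) Take $s=1/\log\gamma_1$, or $s=1$ if $\rho=0$. Then $\Psi(\bv,s\ell)$ defines $\mW$ with parameters $\theta$.
By independence, the sign of any rational polynomial at $\theta$ is computable.
So all first-order sentences over the real field with parameters $\theta$ are decidable, including $\mW\ne\emptyset$.

We can also compute the rational points of any affine subspace defined with parameters $\theta$.
Indeed, the coefficients of its equations in reduced echelon form are definable from $\theta$, so they lie in a computable finite extension of $\Q(\theta)$.
Expand the equations in a basis of this extension, clear denominators and compare monomials in $\theta$.
The result is a rational linear system with the same rational solutions.

For $\Q$ and $\Z$ we use induction on the dimension of the invariant affine space $U:=\aff(\mN)=\aff(\mW)$.
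To \emph{restrict} to an invariant rational affine subspace $U'$ means to add its equations to the guard. This replaces $\mN$ by $\mN\cap U'$ and leaves the matrices unchanged.
Compute $U':=\aff(U\cap\Q^d)$, which is invariant.
If $U'$ is empty, the answer is no. If $U'\ne U$, restrict to $U'$ and recurse.
Otherwise $U$ is rational.
Since the convex set $\mN$ has non-empty interior in $U$, it contains a rational point. This settles the problem over $\Q$.

For $\Z$, we arrange before starting the induction that no root of unity other than $1$ is an eigenvalue.
To do so, let $M$ be a common multiple of the orders of those that occur. Replace each $A_j$ by $A_j^M$, and $\mP$ by the intersection of its preimages under $A_1^{m_1}\cdots A_k^{m_k}$ for $0\le m_j<M$.
Neither $\mN$ nor independence is affected.

As above we reach the case where $U$ is rational. We may assume $U\cap\Z^d\ne\emptyset$, since this is decidable and necessary. Then $U\cap\Z^d$ is an affine lattice spanning $U$.
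We claim that every rational affine function $h\colon U\to\R$ that is bounded on $\mN$ satisfies $h\circ A_j=h$ for all $j$.

Scale $h$ to be integral on $U\cap\Z^d$.
The functions $h\circ A_j^t$, $t\in\N$, are integral on this lattice, and uniformly bounded on $\mN$, which has interior in $U$.
So they form a finite set.
As $A_j$ is a bijection of $U$, composition with $A_j$ has finite order on their span.
It is thus diagonalizable there, and its eigenvalues are roots of unity.
Each of them is $1$ or an eigenvalue of $A_j$, hence equals $1$. This proves the claim.

If $h\circ A_j=h$ for all $j$, then $h(f(A)\bv)=h(\bv)$ for averaging $f$. Proposition~\ref{prop:avg} then gives $h(\mN)=h(\mW)$.
The rational affine functions on $U$ that are bounded on $\mN$ are therefore the rational points of
\[
\{h\mid h\circ A_j=h\text{ for all }j,\ \ h\text{ is bounded on }\mW\}.
\]
This vector space is definable from $\theta$, so we can compute them.
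If all of them are constant, the flatness theorem shows that $\mN$ has an integer point.
Otherwise, take a non-constant one that is integral on $U\cap\Z^d$, and find by search an integer $H$ with $|h|\le H$ on $\mW$.
Every integer point of $\mN$ lies in one of the invariant hyperplanes $\{h=t\}$ of $U$, with $t\in\Z$ and $|t|\le H$.
Restrict to each of them and recurse.
\end{proof}

When the guard is a polyhedral cone, $0\in\mN$, and the question is whether $\mN\ne\{0\}$.
Logarithms play no role in it. Section~\ref{sec:cone} proves the following two results.

\begin{restatable}{thrm}{thmcone}\label{thm:cone}
Let $\mP$ be a polyhedral cone. If the rational matrices $A_1,\ldots,A_k$ commute, or are invertible and generate a nilpotent group, then $\mN\ne\{0\}$ is decidable in polynomial time. If they generate a virtually nilpotent group, it is decidable.
\end{restatable}

\begin{restatable}{thrm}{thmundec}\label{thm:undec}
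There is a polyhedral cone $\mP\subset\R^7$ for which it is undecidable whether $\mN\ne\{0\}$, given invertible triangular rational matrices that generate a metabelian group.
\end{restatable}

\section{From linear loops to roughly non-negative functions}\label{sec:avg}
The goal of this section is Proposition~\ref{prop:avg}.
We write $a\asymp b$ for $a=O(b)$ and $b=O(a)$. Implied constants do not depend on $\nn$ or $\bx$.

\begin{lem}\label{lem:size}
There is an averaging polynomial $h$ such that for all $F\in\mE$:
\begin{enumerate}[(a)]
\item $|F(\nn)|=O(|F|_{\nn})$ and $|F|_{\bx}\asymp|F|_{\lfloor\bx\rfloor}$;
\item if $F\ge0$, then $(hF)(\nn)\asymp|F|_{\nn}$;
\item if $F=F^+$ and $f$ is averaging, then $|fF|_{\nn}\asymp|F|_{\nn}$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $|F|_{\nn}=|X^{\nn}F|_0$, that $|\cdot|_0$ is a norm on $\mE$, and that all norms on $\mE$ are equivalent.
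This gives the first part of (a). The second holds because translations by vectors of $[0,1]^k$ form a compact family of invertible operators on polynomials of degree at most $d$.

For (b), choose a finite $B\subset\N^k$ on which no non-zero member of $\mE$ vanishes identically, and let $h$ be the mean of the monomials $X^{\mm}$, $\mm\in B$.
The mean of $|G|$ over $B$ is a norm of $G\in\mE$, and it equals $(hF)(\nn)$ for $G=X^{\nn}F$.

For (c), $f$ acts on the component of $\lambda\in\Lambda_+$ as the scalar $f(\lambda)>0$ plus a nilpotent map. This action is invertible and commutes with $X^{\nn}$.
\end{proof}

The next lemma discards the eigenvalues that are not positive. For one update, such a reduction goes back to Tiwari~\cite{tiwari}.

\begin{lem}\label{lem:kill}
There is an averaging polynomial $f_0$ with non-zero constant term such that $f_0F=f_0F^+$ for all $F\in\mE$.
\end{lem}
\begin{proof}
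Let $q_j$ be the product of the $(X_j-a)^{d+1}$, over all $a\notin\R_{>0}$ that occur as a $j$-th coordinate in $\Lambda$.
It is real and positive on $[0,\infty)$.
By P\'olya's theorem~\cite[Theorem~56]{hlp}, $(1+X_j)^Nq_j$ has only positive coefficients for large $N$.
Let $f_0$ be the normalized product of these $k$ polynomials.
Since $X_j-\lambda_j$ lowers the degree of $p$ in $\lambda^{\nn}p(\nn)$, the polynomial $f_0$ annihilates every component with $\lambda\notin\Lambda_+$.
\end{proof}

The main step is to pass from (R1) to true positivity. We begin with a single polynomial.

\begin{lem}\label{lem:poly}
For every $C\ge1$ there are $r\in\N$ and $\varepsilon>0$ with the following property.
Let $Q:=\{0,\ldots,r\}^k$, and let $\|\cdot\|$ be the supremum norm on $[-C,r+C]^k$.
Let $p$ be a real polynomial of degree at most $d$. Suppose that for every $\bx\in[0,r]^k$ there is $\by$ with $\|\by-\bx\|_\infty\le C$ and $p(\by)\ge-\varepsilon\|p\|$.
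Then $\sum_{\mm\in Q}p(\mm)\ge\varepsilon\|p\|$.
\end{lem}
\begin{proof}
Otherwise, for each $r\ge1$ there is a counterexample $p_r$ with $\varepsilon=1/r$ and $\|p_r\|=1$.
Along a subsequence, the polynomials $p_r(r\bx)$ converge to a polynomial $q$ with supremum norm $1$ on $[0,1]^k$.
The hypothesis gives $q\ge0$ on this cube.
Hence $r^{-k}\sum_{\mm\in Q}p_r(\mm)$ tends to $\int_{[0,1]^k}q>0$, whereas $\sum_{\mm\in Q}p_r(\mm)<1/r$.
\end{proof}

For several terms we use one cube per term. The cubes are weighted so that each term is negligible on the cubes of the others.

\begin{lem}\label{lem:smooth}
For every $C\ge1$ there is an averaging polynomial $f_1$ such that $f_1F>0$ on $\N^k$ for every non-zero $F=F^+$ that satisfies (R1) with constant $C$ at all $\bx\in\R^k_{\ge0}$.
\end{lem}
\begin{proof}
The hypotheses pass from $F$ to $X^{\nn}F$, so it suffices to obtain $(f_1F)(0)>0$.
Take $r,\varepsilon,Q$ and $\|\cdot\|$ from Lemma~\ref{lem:poly}. Let $N:=\card\Lambda_+$, and fix $\eta>0$ with
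\[
C\eta\le\varepsilon,\qquad N\card(Q)\,(C/\varepsilon+N)\,\eta<\varepsilon .
\]
Below, $\lambda$ and $\mu$ range over $\Lambda_+$, on which the vectors $\ell_\lambda$ are distinct.
Choose $\bw\in\R^k$ with $\ell_\lambda+\bw\in\R^k_{\ge0}$ for all $\lambda$. For a large parameter $T$, put
\begin{gather*}
\bz_\lambda:=\lfloor T(\ell_\lambda+\bw)\rfloor,\qquad a_\lambda:=e^{-T\|\ell_\lambda\|_2^2/2},\\
q_{\lambda\mu}(\by):=a_\lambda\,e^{-\langle\ell_\lambda,\by\rangle}\,t_\mu(\bz_\lambda+\by).
\end{gather*}
Each $q_{\lambda\lambda}$ is a polynomial of degree at most $d$.
Translation by $\bz_\lambda-\bz_\mu$ has norm $O(T^d)$ on such polynomials, and
\[
\log(a_\lambda/a_\mu)+\langle\ell_\mu,\bz_\lambda-\bz_\mu\rangle=-\tfrac T2\|\ell_\lambda-\ell_\mu\|_2^2+O(1).
\]
Therefore
\[
\|q_{\lambda\mu}\|\le O(T^d)\,e^{-T\|\ell_\lambda-\ell_\mu\|_2^2/2}\,\|q_{\mu\mu}\|,
\]
with a constant independent of $T$ and $F$.
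Let $M:=\max_\lambda\|q_{\lambda\lambda}\|>0$.
We can fix $T$, independently of $F$, so that $\|q_{\lambda\mu}\|\le\eta M$ whenever $\lambda\ne\mu$.
Up to normalization, define
\[
f_1:=\sum_\lambda\sum_{\mm\in Q}a_\lambda\,e^{-\langle\ell_\lambda,\mm\rangle}X^{\bz_\lambda+\mm}.
\]
Then $(f_1F)(0)=\sum_{\lambda,\mu}\sum_{\mm\in Q}q_{\lambda\mu}(\mm)$.

Fix $\lambda$ and $\bx\in[0,r]^k$. Condition (R1) at $\bz_\lambda+\bx$ provides $\by$ with $\|\by-\bx\|_\infty\le C$ and
$\min_\mu q_{\lambda\mu}(\by)+C\max_\mu q_{\lambda\mu}(\by)\ge0$.
If $q_{\lambda\lambda}(\by)<0$, the maximum is positive, so it is attained at some $\mu\ne\lambda$.
In all cases, then, $q_{\lambda\lambda}(\by)\ge-C\eta M$.

If $\varepsilon\|q_{\lambda\lambda}\|\ge C\eta M$, Lemma~\ref{lem:poly} gives $\sum_Qq_{\lambda\lambda}\ge\varepsilon\|q_{\lambda\lambda}\|$. This case includes an index attaining $M$.
For the other indices, $\sum_Qq_{\lambda\lambda}\ge-\card(Q)\,C\eta M/\varepsilon$.
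Adding the terms with $\lambda\neq\mu$, we get
\[
(f_1F)(0)\ge\varepsilon M-N\card(Q)\,(C/\varepsilon+N)\,\eta M>0.\qedhere
\]
\end{proof}

\propavg*
\begin{proof}
For $\mN\subset\mW$, it is enough to show that every $F\ge0$ in $\mE$ is roughly non-negative.
We have $f_0F^+=f_0F\ge0$. So for each $\bx\in\R^k_{\ge0}$ there is an exponent $\mm$ of $f_0$ with $F^+(\lfloor\bx\rfloor+\mm)\ge0$.
This gives (R1), with $\by=\lfloor\bx\rfloor+\mm$ and $C=\card\Lambda+\deg f_0$.
Moreover $F\le f_0F/f_0(0)$, so by Lemma~\ref{lem:size},
\[
|F|_{\nn}=O\big((hF)(\nn)\big)=O\big((hf_0F^+)(\nn)\big)=O(|F^+|_{\nn}).
\]
Part (a) of that lemma extends this to real $\bx$, which is (R2).

Now let $\bv\in\mW$. Choose one constant $C$ for all $F_{i,\bv}$, take $f_1$ from Lemma~\ref{lem:smooth}, and put $f:=hf_0f_1$ and $\bu:=f(A)\bv$.
If $F_{i,\bv}=0$, then $\rhd_i$ is not strict and $F_{i,\bu}=0$.
Otherwise $F_{i,\bv}^+\ne0$ by (R2). Then $G_i:=f_0f_1F^+_{i,\bv}$ is positive on $\N^k$, and so is $F_{i,\bu}=hG_i$.
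Thus $\bu\in\mN$.

In the second case Lemma~\ref{lem:size} also gives $F_{i,\bu}(\nn)\asymp|G_i|_{\nn}\asymp|F^+_{i,\bv}|_{\nn}$.
By (R2), $|F_{i,\bv}(\nn)|=O(F_{i,\bu}(\nn))$.
So for small $\varepsilon>0$ the point $\bu':=(1-\varepsilon)\bu+\varepsilon\bv$ satisfies $F_{i,\bu'}\ge F_{i,\bu}/2$ for all $i$.
Hence $\bu'\in\mN$, and $\bv$ is an affine combination of $\bu$ and $\bu'$.
\end{proof}

\section{Computing the set $\mW$}\label{sec:W}
Conditions (R1) and (R2) ignore constant factors, so they need logarithms only up to a bounded error.
To prove Proposition~\ref{prop:W}, we axiomatize such logarithms.

Let $K$ be a real closed field with a proper convex subring $\mO$. Write $[u]$ for the class of $u$ in the ordered $\Q$-vector space $K/\mO$.
A \emph{rough logarithm} is a surjective group homomorphism $\lg\colon K^\times\to K/\mO$ with kernel $\mO^\times$ that is non-decreasing on $K_{>0}$ and satisfies
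\begin{equation}\label{eq:growth}
\lg u<[u]\qquad\text{for all }u>\mO.
\end{equation}
Let $\mL$ be the language of ordered rings with predicates for $\mO$ and for the relation $\lg a=[u]$.
The structures $(K,\mO,\lg)$ are the models of a recursively axiomatized $\mL$-theory $\mathsf T$.

Rough logarithms are close to the left logarithms of Kuhlmann~\cite{kuhlmann}.
The three steps of Lemma~\ref{lem:embed} below are adapted from the treatment of exponential fields by Ressayre~\cite{ressayre} and by van den Dries, Macintyre and Marker~\cite{dmm}.
Our structures carry no exponential on $\mO$, and this is why no conjecture is needed.

Note that $-\lg$ is the valuation with ring $\mO$. In particular, if $\lg a<\lg b$, then $a+b$ has the same sign and the same $\lg$ as $b$. We put $\lg0:=-\infty$.
For a real closed subfield $E$, write $\Gamma_E:=\lg E^\times$ and $[E]:=(E+\mO)/\mO$.
An \emph{embedding} of $E$ into a model $K'$ is an ordered field embedding $\sigma$ with $\sigma^{-1}(\mO')=E\cap\mO$.
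It induces embeddings of ordered $\Q$-spaces $\lg a\mapsto\lg\sigma a$ on $\Gamma_E$, and $[u]\mapsto[\sigma u]$ on $[E]$.
We need two standard facts.
\begin{itemize}
\item[(V1)] If $K$ is countable and $K'$ is $\aleph_1$-saturated, then $\sigma$ extends to an embedding of $K$. This holds because real closed fields with a proper convex subring eliminate quantifiers in the language of ordered rings with the relation $a\in b\mO$~\cite{cd}.
\item[(V2)] Let $(x_n)$ and $(y_n)$ be families of positive elements of $K$ and $K'$. Suppose the $\lg x_n$ are $\Q$-linearly independent modulo $\Gamma_E$, and $\lg x_n\mapsto\lg y_n$ extends the induced map on $\Gamma_E$ to an embedding of ordered $\Q$-spaces. Then $x_n\mapsto y_n$ extends $\sigma$ to an embedding of the real closure $E'$ of $E((x_n)_n)$, and $\Gamma_{E'}=\Gamma_E\oplus\bigoplus_n\Q\lg x_n$.
\end{itemize}
For (V2), the terms of a polynomial over $E$ in the $x_n$ have distinct values of $\lg$, so the largest term determines its sign and its $\lg$.
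In the real closure, the valuation ring is then the convex hull and the value group is the divisible hull.

Call a real closed subfield $E$ \emph{log-closed} if $\Gamma_E\subset[E]$.
An embedding of such a field is a \emph{log-embedding} if its two induced maps agree on $\Gamma_E$. It is then an embedding of $\mL$-structures, with log-closed image.

\begin{lem}\label{lem:embed}
Let $K$ be a countable model of $\mathsf T$ and $K'$ an $\aleph_1$-saturated one.
Every log-embedding $\sigma\colon E\to K'$ of a log-closed subfield of $K$ extends to a log-embedding of $K$.
\end{lem}
\begin{proof}
By Zorn's lemma, assume that $\sigma$ has no proper extension to a log-embedding. We show that $E=K$.

\emph{Step 1: for each $x\in K\setminus E$ there is $b\in E$ with $\lg(x-b)\notin\Gamma_E$.}
Suppose not. A non-zero polynomial in $x$ over $E$ is a product of a constant and factors $x-b$ and $(x-b)^2+c^2$, each of which has $\lg$ in $\Gamma_E$.
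So the real closure $E'$ of $E(x)$ has $\Gamma_{E'}=\Gamma_E$.
It is therefore log-closed, and the extension given by (V1) is a log-embedding on it. This contradicts maximality.

\emph{Step 2: $\Gamma_E=[E]$.}
Suppose $u\in E$ and $[u]\notin\Gamma_E$. Choose positive $x\in K$ and $y\in K'$ with $\lg x=[u]$ and $\lg y=[\sigma u]$.
The induced map on $[E]$ shows that (V2) applies.
The new value group is $\Gamma_E\oplus\Q[u]\subset[E]$, and the two induced maps agree on it. This again contradicts maximality.

\emph{Step 3: $E=K$.}
Write $\Gamma:=\Gamma_E=[E]$, and denote the induced map on $\Gamma$ by $\sigma$ as well. Suppose $E\ne K$.
Step~1 gives an element whose $\lg$ is outside $\Gamma$. Changing its sign and inverting it if necessary, we get $x_0>\mO$ with $\lg x_0\notin\Gamma$.

Given $x_n>\mO$ with $\lg x_n\notin\Gamma$, write $\lg x_n=[u]$. Then $u\notin E+\mO$.
By Step~1 there is $b_n\in E$ such that $x_{n+1}:=|u-b_n|$ has $\lg x_{n+1}\notin\Gamma$. Also $x_{n+1}>\mO$.
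With suitable signs $\epsilon_n=\pm1$, we thus have for all $n$
\begin{equation}\label{eq:chain}
\lg x_n=[b_n+\epsilon_nx_{n+1}].
\end{equation}

Say that $\delta'\in K'/\mO'$ \emph{matches} $\delta\in(K/\mO)\setminus\Gamma$ if $\delta'-\sigma\gamma$ and $\delta-\gamma$ have the same sign for all $\gamma\in\Gamma$.
Every such $\delta$ has a match, by saturation. We make the following observation.
\begin{itemize}
\item[$(*)$] Suppose $y>0$ and $\lg y$ matches $\lg x_n$. For $b\in E$ and $q\in\Q\setminus\{0\}$, the classes $[b+qx_n]$ and $[\sigma b+qy]$ are non-zero and have the same sign.
\end{itemize}
Indeed, in each sum one summand has larger $\lg$ than the other. It is in the same position in both sums, and its $\lg$ is positive.

For any $N$, choose $y_N>0$ such that $\lg y_N$ matches $\lg x_N$. For $n=N-1,\ldots,0$, choose $y_n>0$ with
\begin{equation}\label{eq:chain2}
\lg y_n=[\sigma b_n+\epsilon_ny_{n+1}].
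\end{equation}
By $(*)$ and $\Gamma=[E]$, each $\lg y_n$ matches $\lg x_n$.
As $N$ is arbitrary and $E$ is countable, saturation yields an infinite sequence of positive $y_n$ such that~\eqref{eq:chain2} holds and $\lg y_n$ matches $\lg x_n$ for all $n$.

Since $\lg x_{n+1}\ne\lg b_n$, we obtain from~\eqref{eq:growth} and~\eqref{eq:chain} that
\[
\lg x_{n+1}\le\lg(b_n+\epsilon_nx_{n+1})<[b_n+\epsilon_nx_{n+1}]=\lg x_n .
\]
In the same way $\lg y_{n+1}<\lg y_n$.
Take $\gamma\in\Gamma$ and finitely many rationals $q_n$, not all zero, and let $m$ be least with $q_m\ne0$.
For a suitable $b\in E$,
\begin{align*}
\gamma+\textstyle\sum q_n\lg x_n&=\textstyle[b+\sum q_n\epsilon_nx_{n+1}],\\
\sigma\gamma+\textstyle\sum q_n\lg y_n&=\textstyle[\sigma b+\sum q_n\epsilon_ny_{n+1}].
\end{align*}
On the right, the summands with $n>m$ have smaller $\lg$ than the one with $n=m$.
So, as in $(*)$, both classes are non-zero and have the same sign.
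Hence (V2) applies.
By~\eqref{eq:chain} the resulting field is log-closed, and by~\eqref{eq:chain2} the extension is a log-embedding. This contradicts maximality.
\end{proof}

\begin{prop}\label{prop:qe}
From an $\mL$-formula $\varphi(\bz)$ one can compute a quantifier-free formula $\psi(\bz)$ of ordered rings with the following property.
In every model of $\mathsf T$ with $\R\subset\mO$, the formulas $\varphi$ and $\psi$ are satisfied by the same real tuples.
\end{prop}
\begin{proof}
Let $K,K'$ be $\aleph_1$-saturated models of $\mathsf T$.
The bijective log-embeddings between their countable log-closed subfields form a back-and-forth system.
To add an element to the domain of such a map, apply Lemma~\ref{lem:embed} to a countable elementary substructure containing both. The other direction is symmetric.
So these maps preserve all $\mL$-formulas.

Let $\mathsf T(\bz)$ extend $\mathsf T$ by the recursive set of axioms stating that the field $\Q(\bz)$ lies in $\mO$.
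In a model of $\mathsf T(\bz)$, the real closure of $\Q(\bz)$ also lies in $\mO$, so it has trivial value group and is log-closed.
Take two models of $\mathsf T(\bz)$, which we may assume $\aleph_1$-saturated, in which $\bz$ satisfies the same polynomial inequalities over $\Z$.
The two real closures of $\Q(\bz)$ are isomorphic, and the isomorphism is a log-embedding.
So the two models agree on $\varphi(\bz)$.

By compactness, $\mathsf T(\bz)$ proves $\varphi\leftrightarrow\psi$ for some quantifier-free $\psi$ of ordered rings.
We find one by enumerating proofs.
\end{proof}

\propW*
\begin{proof}
Let $K$ be the ultrapower of $\R$ by a non-principal ultrafilter on $\N$, and let $\mO$ be the convex hull of $\R$ in $K$.
For each real $s>0$, the map $\lg a:=[s\log|a|]$ makes $K$ a model $K_s$ of $\mathsf T$.

A function $F\in\mE$ is roughly non-negative if and only if for every $\bx\in K^k_{\ge0}$ there is $C\in\mO$, $C\geq1$, for which (R1) and (R2) hold in $K$.
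The forward direction is \L o\'s's theorem.
Conversely, if $\bx_N\in\R^k_{\ge0}$ violates the conditions for $C=N$, then the class of $(\bx_N)_N$ violates them for every such $C$.

Let $P_\lambda(\bx):=\|p_\lambda(\bx+\cdot)\|_2^2$, a real polynomial in $\bx$, and let $L=s\ell$.
In $K_s$, a suitable $C\in\mO$ exists for $\bx$ exactly when both of the following hold.
\begin{enumerate}[(1)]
\item There is $\by\in\bx+\mO^k$ such that for each $\lambda\in\Lambda_+$ with $p_\lambda(\by)<0$, some $\mu\in\Lambda_+$ has $p_\mu(\by)>0$ and
\[
[\langle L_\lambda-L_\mu,\by\rangle]\le\lg\big(p_\mu(\by)/p_\lambda(\by)\big).
\]
\item For each $\lambda\in\Lambda$ with $P_\lambda(\bx)\ne0$, some $\mu\in\Lambda_+$ has $P_\mu(\bx)\ne0$ and
\[
[2\langle L_\lambda-L_\mu,\bx\rangle]\le\lg\big(P_\mu(\bx)/P_\lambda(\bx)\big).
\]
\end{enumerate}
For $F=F_{i,\bv}$, these are $\mL$-formulas in $\bx$, $\bv$, $L$ and a computable tuple $\alpha$ of real algebraic numbers.
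The condition $F_{i,\bv}\ne0$ is such a formula too.
We obtain a formula $\varphi$, independent of $s$, such that a real vector $\bv$ is in $\mW$ if and only if $K_s\models\varphi(\bv,s\ell,\alpha)$.
Apply Proposition~\ref{prop:qe}, and replace the entries of $\alpha$ by their first-order definitions.
\end{proof}

\section{From logarithms to linear loops}\label{sec:hard}
The loop constructed here has exponential terms that satisfy the guard in every direction of $\N^k$ except one. A polynomial term tests that direction.

\prophard*
\begin{proof}
Let the instance be $P(\log\alpha_1,\ldots,\log\alpha_k)$, with $P$ of degree $m$.
After inverting or dropping some $\alpha_j$, adding unused variables and discarding trivial cases, we may assume $m\ge1$, $k\ge2$ and $l_j:=\log\alpha_j>0$ for all $j$.
Put $l:=(l_1,\ldots,l_k)$.

Let $R:=\Q(\alpha_1,\ldots,\alpha_k)\otimes_\Q\R$, on which each $\alpha_j$ acts by an invertible rational matrix.
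Let $\sigma\colon R\to\R$ be the $\R$-algebra homomorphism with $\sigma(\alpha_j)=\alpha_j$. Let $\bw\in R$ be the corresponding idempotent, so that $\sigma(\bw)=1$ and $a\bw=\sigma(a)\bw$ for $a\in R$.
Compute a rational linear form $\tau$ with $\tau(\bw)>0$.
Compute also a rational box around $\bw$ on which $\sigma>0$, and let $\mK$ be the polyhedral cone it generates.
Then $|\tau|=O(\sigma)$ on $\mK$.

The state of the loop consists of a real polynomial $q(x_1,\ldots,x_k)$ of degree at most $2m$, and of a vector $\bz_{ij}\in R$ for each ordered pair $i\ne j$.
Update $t$ substitutes $x_t+1$ for $x_t$ in $q$. It multiplies $\bz_{ij}$ by $\alpha_i$ if $t=j$, by $\alpha_j^{-1}$ if $t=i$, and by $1$ otherwise.
These updates are rational and invertible, and they commute.
The guard requires that the part of $q$ of degree $2m$ be $-P^2$, that all $\bz_{ij}$ lie in $\mK$, and that
\begin{equation}\label{eq:guard}
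q(0)+\sum_{i\ne j}\tau(\bz_{ij})\ge0 .
\end{equation}
After the updates counted by $\nn\in\N^k$, the value $q(0)$ has become $q(\nn)$, and $\sigma(\bz_{ij})$ has been multiplied by $e^{l_in_j-l_jn_i}$.

Suppose $P(l)\ne0$ and that some initial value is non-terminating. Take $\nn=\lfloor Tl\rfloor$ with $T\to\infty$.
The values $\sigma(\bz_{ij})$ stay bounded, and hence so do the $\tau(\bz_{ij})$.
But $q(\nn)=-T^{2m}P(l)^2+O(T^{2m-1})$, which contradicts~\eqref{eq:guard}.

Suppose $P(l)=0$. Put $|\nn|:=\sum n_j$ and $\delta:=\max_{i\ne j}(l_in_j-l_jn_i)\ge0$.
Then $\nn=(n_1/l_1)\,l+O(\delta)$. By the mean value theorem, there are constants $c,c'>0$ such that for all $\nn$,
\begin{align*}
P(\nn)^2\le c\,\delta^2|\nn|^{2m-2}&\le|\nn|^{2m-1}+(c\,\delta^2)^{2m-1}\\
&\le|\nn|^{2m-1}+c'e^{\delta}.
\end{align*}
So the initial value $q=(x_1+\cdots+x_k)^{2m-1}-P^2$, $\bz_{ij}=c'\bw/\tau(\bw)$ is non-terminating.
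\end{proof}

\section{Polyhedral cones and non-commuting updates}\label{sec:cone}
We turn to Theorems~\ref{thm:cone} and~\ref{thm:undec}. Here $g_i(\bx)=\bc_i^\top\bx$, and $\mN$ is a closed cone.

We use two classical facts.
First, a linear map that sends a non-zero closed salient cone into itself has an eigenvector in it, with non-negative eigenvalue~\cite{kr}.
Second, if a monoid $S$ generates a virtually nilpotent group $G$, then $G=SS^{-1}$.
Indeed, if $aS\cap bS=\emptyset$ for some $a,b\in S$, then the $2^t$ words of length $t$ in $a,b$ are distinct, contrary to polynomial growth. Hence $S^{-1}S\subset SS^{-1}$, and $SS^{-1}$ is a group.

The commutative case of the next lemma is known. We follow the minimal cone argument of Shpiz, Litvinov and Sergeev~\cite{sls} and extend it to subsemigroups of nilpotent groups.

\begin{lem}\label{lem:eig}
Let $S$ be a monoid of real matrices that is commutative or lies in a nilpotent subgroup of $\mathrm{GL}_d(\R)$.
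Every non-zero closed salient $S$-invariant cone contains a common eigenvector of $S$.
\end{lem}
\begin{proof}
By Zorn's lemma and compactness of the unit sphere, there is a minimal non-zero closed invariant subcone $\mK$. Restrict $S$ to the span of $\mK$.
Suppose $z$ commutes with $S$ and $z\mK\subset\mK$. Then $\mK\cap\ker(z-aI)$ is non-zero for some $a\ge0$, and it is closed and invariant. By minimality $z=aI$.
This proves the commutative case.

Otherwise, let $G$ be the nilpotent group generated by $S$, and let $z$ be central in $G$.
Write $z=ab^{-1}$ with $a,b\in S$.
The cone $\mK\cap z^{-1}\mK$ is closed and invariant, and contains $b\mK\ne\{0\}$.
So $z\mK\subset\mK$, and $z$ is a positive scalar.
If $G$ were not abelian, the last non-trivial term of its lower central series would consist of positive scalars of determinant $1$, which is absurd.
So the commutative case applies.
\end{proof}

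\thmcone*
\begin{proof}
The largest invariant subspace of a given rational subspace is computable in polynomial time: close its defining linear forms under composition with the $A_j$, keeping only linearly independent ones.
In this way compute $\mN\cap-\mN$, the largest invariant subspace of $\bigcap_i\ker\bc_i^\top$.
If it is non-zero, the answer is yes. So assume that $\mN$ is salient.

In the commuting and nilpotent cases, Lemma~\ref{lem:eig} shows that $\mN\ne\{0\}$ if and only if $\mP$ contains a common eigenvector with non-negative eigenvalues.
Common eigenvectors lie in the largest invariant subspace of $\bigcap_{i,j}\ker(A_iA_j-A_jA_i)$.
After restricting to it, the matrices commute.

For each $t\in\{0,\ldots,kd^2\}$ and each real eigenvalue $\beta$ of $B_t:=\sum_jt^jA_j$, compute
\[
V:=\ker(B_t-\beta I),\qquad\lambda_j:=\operatorname{tr}(A_j|_V)/\dim V\in\Q(\beta).
\]
Two distinct tuples of joint eigenvalues give the same value $\sum_jt^j\lambda_j$ for at most $k$ values of $t$.
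So some $t$ separates all of them, and every real tuple appears in our list.
For each listed tuple with non-negative entries, test the system
\[
A_j\bv=\lambda_j\bv\ \ (j\le k),\qquad \bv\in\mP,\qquad\textstyle\sum_i\bc_i^\top\bv=1 .
\]
Every solution lies in $\mN\setminus\{0\}$. Conversely, every common eigenvector in $\mN$ can be scaled to a solution, because $\mN$ is salient.
These are linear programs over number fields of degree at most $d$. Such programs are solvable in time polynomial in their size and the degree~\cite{beling}, as are the preceding factorization and linear algebra.

Finally, let the monoid $S$ generated by the $A_j$ generate a group with a normal nilpotent subgroup $H$ of finite index $m$.
If $\mN\ne\{0\}$, it contains a common eigenvector $\bv$ of $S\cap H$, with positive eigenvalues.
Each element of $H$ has the form $ab^{-1}=(ab^{m-1})(b^m)^{-1}$ with $a,b\in S$, and both $ab^{m-1}$ and $b^m$ are in $S\cap H$.
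So $H$ fixes the ray of $\bv$, and the orbit of this ray is finite.

Thus $\mN\ne\{0\}$ if and only if, for some $r$, the cone $\mP$ contains an invariant union of $r\geq 1$ rays.
By compactness, $\mN=\{0\}$ if and only if, for some $r$, no unit vector stays in $\mP$ under all products of length at most $r$.
For fixed $r$ both conditions are decidable by Tarski's theorem. Test them for $r=1,2,\ldots$ until one holds.
\end{proof}

The last proof encodes Post's correspondence problem in an iterated function system, an idea of Dube~\cite{dube}.
A related result of Protasov~\cite{protasov} is the undecidability of the existence of a common invariant cone, with no guard prescribed.

\thmundec*
\begin{proof}
Let $(u_0,v_0),\ldots,(u_k,v_k)$ be pairs of non-empty words over the digits $1$ and $3$.
It is undecidable whether
\[
u_{i_1}\cdots u_{i_r}u_0=v_{i_1}\cdots v_{i_r}v_0
\]
for some $r\ge0$ and $i_1,\ldots,i_r\ge1$. This is Post's problem with a prescribed last pair.
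Append the digit $5$ to $u_0$ and to $v_0$. Let $L$ be the largest length of the resulting words, and put $\varepsilon:=10^{-2L}/2$.
In decimal notation, define
\[
T_i(x,y,z):=\big(0.u_i+10^{-|u_i|}x,\ \ 0.v_i+10^{-|v_i|}y,\ \ \varepsilon(z+\delta_i)\big),
\]
where $\delta_0=1$ and $\delta_i=0$ for $i\ge1$.
For an infinite word $w=i_1i_2\cdots$, put
\[
\pi(w):=\Big(0.u_{i_1}u_{i_2}\cdots,\ \ 0.v_{i_1}v_{i_2}\cdots,\ \ \sum_{n:\,i_n=0}\varepsilon^n\Big)\in[0,1]^3 .
\]
Then $T_i\pi(w)=\pi(iw)$.

Let $\iota(x,y,z):=(1,x,y,z,x^2,xy,y^2)$, and define $A_i$ by $A_i\iota=\iota T_i$.
It is lower triangular, with first diagonal entry $1$ and the others in $(0,1)$.
The $A_i$ generate a metabelian group, because the $T_i$ lie in the third power of the affine group of the line.
In coordinates $\xi_0,\ldots,\xi_6$, define $\mP$ by
\[
0\le\xi_j\le\xi_0\ \ (1\le j\le6),\qquad\xi_4-2\xi_5+\xi_6\ge\xi_3 .
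\]
For $\pi(w)=(x,y,z)$, we have $\iota\pi(w)\in\mP$ if and only if $(x-y)^2\ge z$.

Suppose the instance has no solution. If $w$ contains no $0$, then $z=0$.
Otherwise let $i_n$ be its first $0$, so that $z\le2\varepsilon^n\le10^{-2Ln}$.
The words $u_{i_1}\cdots u_{i_n}$ and $v_{i_1}\cdots v_{i_n}$ are distinct and each ends in its only $5$. So they first differ at a position $p\le Ln$.
As all digits are $1$, $3$ or $5$, we get $|x-y|\ge(2-\frac49)10^{-p}\ge10^{-Ln}$.
Hence the invariant set of all $\iota\pi(w)$ lies in $\mP$, and $\mN\ne\{0\}$.

Suppose $i_1,\ldots,i_r$ is a solution, and let $w$ repeat the block $i_1\cdots i_r0$.
Then $x=y$ and $z>0$, so $\iota\pi(w)\notin\mP$.
The matrix $B:=A_{i_1}\cdots A_{i_r}A_0$ fixes $\iota\pi(w)$ and preserves $\xi_0$, and its other six eigenvalues lie in $(0,1)$.
Every non-zero $\bv\in\mP$ has $\xi_0>0$, and $B^t\bv$ tends to $\xi_0\,\iota\pi(w)$.
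Since $\mP$ is closed, the orbit of $\bv$ leaves $\mP$. Hence $\mN=\{0\}$.
\end{proof}

\section{Conclusion and future work}
For commuting updates and polyhedral guards, termination over $\R$ is decidable if and only if \LZ{} is.
For closed cones the problem is in polynomial time, and without commutativity it is decidable for virtually nilpotent groups but not for metabelian ones.
Three questions remain.
Our procedures over $\Q$ and $\Z$ use independence to find the rational points of a subspace, and we do not know whether an oracle for \LZ{} would suffice.
Proposition~\ref{prop:qe} relies on a proof search, so a complexity bound for polyhedra would need an explicit elimination method.
Finally, we do not know whether Theorem~\ref{thm:main} extends to nilpotent groups.

\end{document}
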